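\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\sA{\mathcal A}\def\sC{\mathcal C}\def\sD{\mathcal D}\def\sE{\mathcal E}
\def\sF{\mathcal F}\def\sL{\mathcal L}\def\sN{\mathcal N}\def\sS{\mathcal S}
\def\sT{\mathcal T}
\def\Fb{\widetilde{\mathcal F}_b}
\def\TJ{{\rm TJ}$(s,\Lambda)$}
\def\EC{{\rm EC}$(s,K_0)$}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}

\title{Sharp dependence on order and ellipticity\\ for nonlocal operators on doubling spaces}
\author{Claude}
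\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider symmetric nonlocal Dirichlet forms of order $\beta s$ on a doubling space carrying a diffusion of walk dimension $\beta$. The forms satisfy a tail bound and a local energy comparison, with ellipticity ratio $\Lambda$. For all $s\in(0,1)$ and $\Lambda\ge1$ we prove an $L^1$ weak Harnack inequality with constant $\exp(C\sqrt\Lambda/s)$ and a H\"older estimate with exponent $\exp(-C\sqrt\Lambda/s)$. This extends a theorem of Cho, in which $s$ is bounded away from zero, to the whole range of orders. The bounds are optimal. The exponential loss in $1/s$ occurs on every such space, so the estimates are never uniform as $s\to0$. On $\R^n$, $n\ge3$, the joint rate $\sqrt\Lambda/s$ is attained for every $s\in(0,1)$ and all large $\Lambda$.
\end{abstract}

\tableofcontents

\section{Introduction and Main results}

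\subsection{Introduction}

H\"older regularity for a symmetric nonlocal operator does not require pointwise bounds on its jump kernel. On $\R^n$, Dyda and Kassmann \cite{DK20} derived it from a comparison of local energies with the Gagliardo seminorm and a bound for cutoff functions, with constants that stay bounded as the order tends to $2$. On metric measure spaces, where the order may exceed $2$, the theory was developed in \cite{CKW19,CKW21,GHH18} using cutoff Sobolev inequalities. These were recently deduced from capacity bounds, for diffusions in \cite{EB26} and for stable-like kernels in \cite{Mu26}.

The closest work to ours is that of Cho \cite{Cho}. On a doubling space with walk dimension $\beta$, it considers forms of order $\beta s$ that satisfy a tail bound and an energy comparison. Its Theorem 1.12 gives a weak Harnack inequality, for some small power of the supersolution, and a H\"older estimate. The constants are uniform for $s\in[s_0,1)$, where $s_0>0$ is fixed. Their dependence on $s_0$ and on the ellipticity is not specified.

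It is natural to hope that $s_0$ can be removed. Under pointwise assumptions on the kernel, a regularity theory does exist for operators of order zero \cite{JKW,KM17}, and the H\"older exponent depends only polynomially on the ellipticity ratio \cite{Mo}. For second order equations, on the other hand, the Harnack inequality of Bombieri and Giusti \cite{BG72} gives the exponent $\exp(-C\sqrt\Lambda)$, and Guerra \cite{Gu26} has shown that this rate is attained in dimensions $n\ge3$.

We show that, in the class considered in \cite{Cho}, both the weak Harnack constant and the reciprocal of the H\"older exponent grow like
\[
\exp\big(C\sqrt\Lambda/s\big).
\]
The upper bound holds for all $s\in(0,1)$ and $\Lambda\ge1$, and two families of examples show that it cannot be improved. In particular, the version of Cho's theorem that is uniform in $s\in(0,1)$ is false.

The upper bound needs a different argument from that of \cite{Cho}. The effective dimension of the problem is of order $1/s$, so mean value inequalities already carry constants that are exponential in $1/s$. Combining them with a logarithmic lemma costs a further exponential. We instead iterate on the level sets of $\log u$. The logarithmic test function goes back to Moser, and was used for nonlocal operators in \cite{DKP16,Ka09}. The iteration is of De Giorgi--Stampacchia type, carried out along balls shrinking to a point as in \cite{KM94}. It consists essentially of $1/s$ steps, each of which costs $\sqrt\Lambda$.

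\subsection{Main result}

Let $(M,d)$ be a locally compact separable metric space whose balls are relatively compact, and let $\mu$ be a Radon measure with full support. Put $V(x,r)=\mu(B(x,r))$ and $\overline R={\rm diam}(M)$. We always assume that, for some $C,\alpha>0$,
\begin{equation}\tag{VD}\label{VD}
V(x,R)\le C(R/r)^\alpha V(x,r),\qquad x\in M,\ 0<r\le R.
\end{equation}
As in \cite{Cho}, condition Exi$(\beta)$ means that there is a conservative strongly local Dirichlet form on $L^2(M)$ whose heat kernel satisfies
\[
\frac{c_1\1_{\{d(x,y)\le c_2t^{1/\beta}\}}}{V(x,t^{1/\beta})}\le q(t,x,y)\le\frac{c_3}{V(x,t^{1/\beta})}\exp\Big(-c_4\big(d(x,y)^\beta/t\big)^{1/(\beta-1)}\Big).
\]
By \cite[Proposition 1.2]{Cho}, it implies $\beta\ge2$ and, for some $c,\alpha_0>0$,
\begin{equation}\tag{RVD}\label{RVD}
V(x,R)\ge c(R/r)^{\alpha_0}V(x,r),\qquad x\in M,\ 0<r\le R<\overline R.
\end{equation}

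Let $J(dx,dy)=J(x,dy)\mu(dx)$ be a symmetric Borel measure on $M\times M$. We write $\delta f=\delta f(x,y)=f(x)-f(y)$ and set
\[
\sE(f,g)=\int_{M\times M}\delta f\,\delta g\,dJ,\qquad \sE(f)=\sE(f,f),\qquad \sE_U(f)=\int_{U\times U}(\delta f)^2\,dJ .
\]
The domain $\sF$ is the closure of $\{f\in C_c(M):\sE(f)<\infty\}$ in the norm $(\sE(f)+\|f\|_2^2)^{1/2}$. For an open set $D$, the space $\sF_D$ is the closure of $\sF\cap C_c(D)$. For $s\in(0,1)$ the model kernel and its energy are
\[
j_s(x,y)=\frac{s(1-s)}{V(x,d(x,y))\,d(x,y)^{\beta s}},\qquad
\sD_U(f)=\int_{U\times U}(\delta f)^2j_s\,d\mu\,d\mu .
\]
By \eqref{VD} we have $j_s(x,y)\asymp j_s(y,x)$. Summing over dyadic annuli gives
\begin{equation}\label{e:modeltail}
\int_{B(x,r)^c}j_s(x,y)\,\mu(dy)\le C(1-s)r^{-\beta s},
\end{equation}
with $C$ independent of $s\in(0,1)$. Fix $R_0\in(0,\overline R)$.

\begin{defn}
Let $s\in(0,1)$ and $\Lambda,K_0\ge1$.

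\noindent(i) Condition \TJ\ holds if $J(x,B(x,r)^c)\le\Lambda(1-s)r^{-\beta s}$ for all $x\in M$ and $r<R_0$.

\noindent(ii) Condition \EC\ holds if $\sE_{B(x,r)}(f)\ge\sD_{B(x,r/K_0)}(f)$ for all $x\in M$, $r<R_0$ and $f\in L^2(B(x,r))$.
\end{defn}

For $s\ge s_0$ these are the conditions ${\rm rTJ}_\beta(s)$ and ${\rm rEC}_\beta(s)$ of \cite{Cho}, after $J$ has been multiplied by a constant. Thus $\Lambda$ is the ellipticity ratio. The factor $s$ in $j_s$ is the usual normalization of the fractional Laplacian. By \eqref{e:modeltail}, a fixed multiple of the symmetrized model kernel satisfies both conditions with $\Lambda$ independent of $s\in(0,1)$.

\begin{defn}
Let $D$ be open and $f\in L^\infty(D)$. Suppose that $u$ is locally bounded in $D$, agrees with an element of $\sF_D$ on each open $U\Subset D$, and satisfies $\int_{U\times U'^c}|u(y)|\,dJ<\infty$ whenever $U\Subset U'\Subset D$. We write $-\sL u\ge f$ in $D$ if $\sE(u,\phi)\ge\int f\phi\,d\mu$ for all $0\le\phi\in\sF\cap C_c(D)$. We call $u$ \emph{harmonic} in $D$ if $\sE(u,\phi)=0$ for all such $\phi$.
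\end{defn}

The tail of $u$ is $\sT(u,D_1,D_2)=\esssup_{x\in D_1}\int_{D_2}|u(y)|\,J(x,dy)$. A constant is called \emph{structural} if it depends only on $(M,d,\mu)$, $\beta$, $R_0$ and $K_0$. In particular, it depends on neither $s$ nor $\Lambda$.

\begin{theo}\label{t:main}
Assume \eqref{VD} and {\rm Exi}$(\beta)$. There are structural constants $C,K\ge1$ with the following property. Let $s\in(0,1)$ and $\Lambda\ge1$, suppose that \TJ\ and \EC\ hold, and put
\[
A=\exp\big(C\sqrt\Lambda/s\big),\qquad \gamma=\exp\big(-C\sqrt\Lambda/s\big).
\]
Let $x_0\in M$ and $R<R_0$, and write $B_r=B(x_0,r)$.

\noindent{\rm(i)} If $u$ is bounded and non-negative in $B_R$ and $-\sL u\ge f$ in $B_R$, then for $r\le R/(2K)$,
\begin{equation}\label{e:WEHI}
\fint_{B_r}u\,d\mu\le A\Big[\essinf_{B_r}u+\frac{r^{\beta s}}{\Lambda}\Big(\sT(u_-,B_{Kr},B_R^c)+\|f_-\|_{L^\infty(B_R)}\Big)\Big].
\end{equation}

\noindent{\rm(ii)} If $u$ is bounded in $M$ and harmonic in $B_R$, then for $r\le R$,
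\begin{equation}\label{e:EHR}
\essosc_{B_r}u\le4(r/R)^\gamma\|u\|_\infty .
\end{equation}
Consequently $u$ has a version that is continuous in $B_R$ and satisfies $|u(x)-u(y)|\le6(d(x,y)/R)^\gamma\|u\|_\infty$ for $x,y\in B_{R/4}$.

If $\beta\ge2$ and $\beta s\le1$, condition {\rm Exi}$(\beta)$ can be omitted.
\end{theo}

For $s\in[s_0,1)$ this recovers the weak Harnack and H\"older estimates of \cite[Theorem 1.12]{Cho}, now with the $L^1$ average and explicit constants. The next theorem shows that the loss as $s\to0$ is present on every space.

\begin{theo}\label{t:every}
Assume \eqref{VD} and {\rm Exi}$(\beta)$. There are constants $\Lambda,K_0\ge1$ and $c,s_1>0$ such that for every $s\le s_1$ one can find
\begin{itemize}
\item a jump measure $J$, with a density, that satisfies \TJ\ and \EC,
\item a ball $B(o,R)$ with $R<R_0$, and a function $u:M\to[0,1]$ harmonic in $B(o,R)$,
\end{itemize}
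for which
\[
\essosc_{B(o,r)}u\ge\frac12\qquad\text{at the radius}\quad r=R\exp\big(-e^{c/s}\big).
\]
\end{theo}

Our last result shows that the joint dependence on $s$ and $\Lambda$ is optimal in the whole range.

\begin{theo}\label{t:euclid}
Let $M=\R^n$ with $n\ge3$ and $\beta=2$. There are $c,\Lambda_0>0$, depending only on $n$, with the following property. For every $s\in(0,1)$ and $\Lambda\ge\Lambda_0$ there are a jump measure satisfying \TJ\ and {\rm EC}$(s,30)$ at all radii, and a bounded function $u$, harmonic and continuous in $B(0,1)$, such that
\[
u(te_1)-u(0)\ge t^{\gamma}\quad\text{for all }0<t<1,\qquad\text{where }\gamma=\exp\big(-c\sqrt\Lambda/s\big).
\]
\end{theo}

\begin{remark}
(i) The constant $A$ is optimal as well. By Proposition \ref{p:osc}, inequality \eqref{e:WEHI} with any constant $A$ implies \eqref{e:EHR} with $\gamma=cs^2/A$. Hence $\log A\gtrsim1/s$ in Theorem \ref{t:every} for small $s$, and $\log A\gtrsim\sqrt\Lambda/s$ in Theorem \ref{t:euclid} for large $\Lambda$.

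\noindent(ii) With the metric $|x-y|^{2/\beta}$, the space $\R^n$ satisfies Exi$(\beta)$, and the two conditions on $J$ change only through the value of $K_0$. So Theorem \ref{t:main} is optimal for every walk dimension $\beta\ge2$.

\noindent(iii) Theorem \ref{t:euclid} is a nonlocal counterpart of the result of \cite{Gu26}. On particular spaces, such as $\R$, $\R^2$ or a given fractal, the dependence on $\Lambda$ may be better than in Theorem \ref{t:main}. We do not determine it.
\end{remark}

Section \ref{s:function} contains the function inequalities that we need, and Section \ref{s:log} the iteration for $\log u$. Theorem \ref{t:main} is proved in Section \ref{s:reg}. The examples are constructed in Sections \ref{s:every} and \ref{s:euclid}.

\smallskip
\emph{Notation:} From now on $a=\beta s$. For $B=B(x,r)$ we write $kB=B(x,kr)$, and $f_B$ is the mean of $f$ over $B$. The symbols $\lesssim$, $\asymp$, $c$ and $C$ refer to structural constants. We put $\Fb=\{f+t:f\in\sF\cap L^\infty,\ t\in\R\}$. A cutoff for $U\Subset U'$ is a function in $\sF$ with values in $[0,1]$ that equals $1$ on $U$ and $0$ off $U'$. A $\rho$-net is a maximal $\rho$-separated set $\{z_i\}$. The balls $B(z_i,\rho)$ cover $M$, and by \eqref{VD} the balls $B(z_i,k\rho)$ have overlap bounded in terms of $k$. Since $J$ does not charge $N\times M$ or $M\times N$ when $\mu(N)=0$, all energies are defined on $\mu$-classes.

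\section{Function inequalities under TJ and EC}\label{s:function}

In Sections \ref{s:function}--\ref{s:reg} the hypotheses of Theorem \ref{t:main} are in force. Condition Exi$(\beta)$ enters only through the following proposition.

\begin{prop}\label{p:input}
The form $(\sE,\sF)$ is a regular Dirichlet form. There is a structural $K_1\ge3$ such that the following hold for $B=B(z,\rho)$ with $K_1\rho<R_0$.

\noindent{\rm(i)} For all $f\in\Fb$,
\begin{equation}\label{e:PI}
\int_B(f-f_B)^2d\mu\lesssim s^{-1}\rho^a\,\sD_{K_1B}(f).
\end{equation}

\noindent{\rm(ii)} If $a>1$, there is a cutoff $\phi$ for $B\Subset2B$ such that for all $w\in\Fb$,
\begin{equation}\label{e:CS}
\int_{3B\times M}w(x)^2(\delta\phi)^2j_s\,d\mu\,d\mu\lesssim\sD_{3B}(w)+\rho^{-a}\int_{3B}w^2d\mu .
\end{equation}
\end{prop}

\begin{proof}
Let $a\le1$. By \TJ, for $\rho<R_0$,
\begin{equation}\label{e:Lip}
\int_M\Big(1\wedge\frac{d(x,y)^2}{\rho^2}\Big)J(x,dy)\le\frac2{\rho^2}\int_0^\rho t\,J(x,B(x,t)^c)\,dt\le2\Lambda\rho^{-a}.
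\end{equation}
So compactly supported Lipschitz functions belong to $\sF$. The form is closable by Fatou's lemma, and it is therefore a regular Dirichlet form. Inequality \eqref{e:PI} follows from the bound $j_s\gtrsim s\rho^{-a}/\mu(B)$ on $B\times B$.

Let $a>1$. We use \cite[Theorem 1.9]{Cho} with $s_0=1/\beta$. It states that a form satisfying the tail and comparison conditions is regular, with domain
\[
W^{a/2,2}(M)=\{f\in L^2(M):\sD_M(f)<\infty\},
\]
and that it satisfies the Poincar\'e and cutoff Sobolev inequalities uniformly in $s\in[s_0,1)$. We apply the first assertion to $\sE$. Applied to the symmetrization of $j_s$, the second gives \eqref{e:PI} and \eqref{e:CS} with structural constants.
\end{proof}

The next lemma is a Faber--Krahn inequality that keeps track of the small gain available when $s$ is small.

\begin{lemma}\label{l:FK}
There is a structural $m_*\in(0,1)$ with the following property. Let $B=B(x_0,r)$ with $r<R_0$, let $0<m<m_*$, and let $f\in\Fb$ satisfy $\mu(\{f\ne0\}\cap2B)\le m\mu(B)$. Then
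\[
\int_Bf^2d\mu\lesssim\frac{r^a}{(m_*/m)^{a/\alpha}-1}\,\sD_{2B}(f).
\]
\end{lemma}

\begin{proof}
Put $S=\{f\ne0\}\cap2B$ and $p=a/\alpha$.

Suppose that $a\le1$, and fix $x\in S\cap B$. Write $V_r=V(x,r)$ and $W(y)=V(x,d(x,y))$, and choose $m_*$ so that $V_r\ge2m_*\mu(B)$. For $y\in B(x,r)\setminus\{x\}$, \eqref{VD} gives
\[
j_s(x,y)\gtrsim s\,r^{-a}V_r^pW(y)^{-1-p}\ge s\,r^{-a}V_r^p\int_{W(y)}^{V_r}t^{-2-p}dt .
\]
For $t<V_r$, the set $\{y\in B(x,r):W(y)\le t\}$ has measure at least $t$, since it contains the closed ball about $x$ of radius $\sup\{\rho:V(x,\rho)\le t\}$. If also $t\ge2m\mu(B)$, the part of this set outside $S$ has measure at least $t/2$. Therefore
\[
\int_{B(x,r)\setminus S}j_s(x,y)\,\mu(dy)\gtrsim s\,r^{-a}V_r^p\int_{2m\mu(B)}^{V_r}t^{-1-p}dt\ge\frac sp\,r^{-a}\big((m_*/m)^p-1\big).
\]
Here $s/p=\alpha/\beta$. We multiply by $f(x)^2$ and integrate over $S\cap B$ to get the claim.

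Suppose that $a>1$. Put $\rho=C_1m^{1/\alpha}r$. Choose $C_1$ large and then $m_*$ small, so that $(K_1+1)\rho\le r$ and every ball $B'$ of radius $\rho$ meeting $B$ satisfies $\mu(B')\ge2\mu(S)$. Then $f$ vanishes on at least half of $B'$, and \eqref{e:PI} gives
\[
\int_{B'}f^2d\mu\le2\int_{B'}(f-f_{B'})^2d\mu\lesssim\rho^a\sD_{K_1B'}(f).
\]
Summing over a $\rho$-net, we obtain $\int_Bf^2d\mu\lesssim m^pr^a\sD_{2B}(f)$, which implies the claim.
\end{proof}

\begin{lemma}\label{l:cut1}
Let $K_2=9K_0K_1$ and $B=B(z,\rho)$ with $K_2\rho<R_0$. There is a cutoff $\phi$ for $B\Subset2B$ such that for all $w\in\Fb$,
\[
\int_{3B\times3B}w(x)^2(\delta\phi)^2dJ\lesssim\Lambda\Big(\sE_{K_2B}(w)+\rho^{-a}\int_{K_2B}w^2d\mu\Big).
\]
\end{lemma}

\begin{proof}
If $a\le1$, take a Lipschitz cutoff and use \eqref{e:Lip}. Let $a>1$. We first show, by the averaging argument of \cite[Proposition 3.2]{Cho}, that
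\begin{equation}\label{e:upper}
\sE_{3B}(f)\lesssim\Lambda\sD_{9B}(f).
\end{equation}
For $x,y\in3B$ and $t=d(x,y)$, we have $B(x,t)\subset9B$ and
\[
(f(x)-f(y))^2\le2\fint_{B(x,t)}\big[(f(x)-f(\xi))^2+(f(y)-f(\xi))^2\big]\mu(d\xi).
\]
In the first term, $t>d(x,\xi)$ and $V(x,t)\ge V(x,d(x,\xi))$. In the second, $t>d(y,\xi)/2$ and $V(x,t)\gtrsim V(y,d(y,\xi))$. We integrate the first term against $J(x,dy)$ and the second against $J(y,dx)$. Then \TJ\ gives \eqref{e:upper}, because $s>1/\beta$.

Take $\phi$ from Proposition \ref{p:input}(ii). Since $w(x)\delta\phi=\delta(w\phi)-\phi(y)\delta w$, inequality \eqref{e:upper} yields
\[
\int_{3B\times3B}w(x)^2(\delta\phi)^2dJ\lesssim\Lambda\sD_{9B}(w\phi)+\sE_{3B}(w).
\]
The same identity, together with \eqref{e:CS} for $x\in3B$ and \eqref{e:modeltail} for $x\in9B\setminus3B$, gives
\[
\sD_{9B}(w\phi)\lesssim\sD_{9B}(w)+\rho^{-a}\int_{9B}w^2d\mu.
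\]
Now apply \EC.
\end{proof}

As in \cite{AB15}, averaging nested cutoffs makes the first term small. We need the cost of doing so to be polynomial.

\begin{lemma}\label{l:cut2}
Let $x_0\in M$, $R>0$, $r<R_0$ and $N\in\mathbb N$, and put $U=B(x_0,R+r)$. There is a cutoff $\eta$ for $B(x_0,R)\Subset B(x_0,R+r/2)$ such that for all $w\in\Fb$,
\[
\int_{U\times M}w(x)^2(\delta\eta)^2dJ\lesssim\Lambda\Big(N^{-2}\sE_U(w)+(N/r)^a\int_Uw^2d\mu\Big).
\]
In particular, for $N=1$ we have $\sE(\eta)\lesssim\Lambda r^{-a}\mu(U)$.
\end{lemma}

\begin{proof}
Let $\rho=r/(2K_2N)$, let $\{z_i\}$ be a $\rho$-net, and let $\phi_i$ be the cutoff of Lemma \ref{l:cut1} for $B_i=B(z_i,\rho)$. Define
\[
\psi_k=\max\{\phi_i:d(z_i,x_0)<R+k\rho\},\qquad\eta=\frac1N\sum_{k=1}^N\psi_k .
\]
Then $\psi_k=1$ on $B(x_0,R+(k-1)\rho)$ and $\psi_k=0$ off $B(x_0,R+(k+2)\rho)$. So $\eta$ is a cutoff of the required kind. Every index $i$ that occurs satisfies $K_2B_i\subset U$.

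If $d(x,y)<\rho$, then $\delta\psi_k\ne0$ for at most six values of $k$, and $|\delta\psi_k|\le\max_i|\delta\phi_i|$. Hence
\[
(\delta\eta)^2\le36N^{-2}\sum_i(\delta\phi_i)^2\1_{3B_i\times3B_i}.
\]
Lemma \ref{l:cut1} and bounded overlap control the contribution of these pairs. By \TJ, the pairs with $d(x,y)\ge\rho$ contribute at most $\Lambda\rho^{-a}\int_Uw^2d\mu$. The last assertion is the case $w=1$.
\end{proof}

\section{Analysis of the logarithm of a supersolution}\label{s:log}

For a ball $D$ and $\lambda>0$, let $\sS(D,\lambda)$ be the class of functions $u=u_0+t$, with $0\le u_0\in\sF\cap L^\infty$ and $t\ge0$ constant, such that
\[
\sE(u,\phi)+\lambda\int u\phi\,d\mu\ge0\qquad\text{for all }0\le\phi\in\sF_D .
\]
This class is stable under the addition of positive constants. If $u\in\sS(D,\lambda)$ and $\inf u>0$, then $v=-\log u$ belongs to $\Fb$.

\begin{lemma}\label{l:log}
Let $u\in\sS(D,\lambda)$ with $\inf u>0$, and put $v=-\log u$. Let $l\in\R$ and $S=\{v>l\}$. If $\eta$ is a cutoff for $U\Subset U'$, where $U'\Subset D$, then
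\[
\sE_U((v-l)_+)\le6\int_{S\times S}(\delta\eta)^2dJ+2\lambda\mu(S\cap U').
\]
\end{lemma}

\begin{proof}
Put $k=e^{-l}$ and $g(t)=(1/t-1/k)_+$. The function $\phi=\eta^2g(u)$ belongs to $\sF_D$, and $0\le u\phi\le\1_{S\cap U'}$.

Consider a pair with $p=u(x)\le q=u(y)$, and let $\Delta=\log(q\wedge k)-\log(p\wedge k)$. Thus $\Delta$ is the increment of $(v-l)_+$. We have
\[
\delta u\,\delta\phi=-\eta(x)^2(q-p)(g(p)-g(q))+(q-p)g(q)\big(\eta(y)^2-\eta(x)^2\big).
\]
Since $(t-1)^2/t\ge\log^2t$, we get $(q-p)(g(p)-g(q))\ge\Delta^2$. The factor $(q-p)g(q)$ vanishes unless $q<k$, and in that case it is at most $1-p/q\le1\wedge\Delta$. Also $\eta(y)^2-\eta(x)^2\le(\delta\eta)^2+2\eta(x)|\delta\eta|$. By Young's inequality,
\[
\delta u\,\delta\phi\le-\tfrac12(\eta(x)\wedge\eta(y))^2\Delta^2+3(\delta\eta)^2\1_{S\times S}(x,y).
\]
This bound is symmetric in $x$ and $y$. We integrate it and use $\sE(u,\phi)\ge-\lambda\mu(S\cap U')$.
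\end{proof}

The next estimate bounds the energy of $v$ above a level by the measure of a level set alone.

\begin{lemma}\label{l:level}
Let $B=B(x_0,r)$ with $r<R_0$, and let $\lambda\le2\Lambda r^{-a}$. Let $u\in\sS(2B,\lambda)$ with $\inf u>0$, and put $v=-\log u$. Then for all $l\in\R$ and $h>0$,
\[
\sE_B((v-l-h)_+)\lesssim\Lambda\big(1+\sqrt\Lambda/h\big)^\beta r^{-a}\,\mu(\{v>l\}\cap2B).
\]
\end{lemma}

\begin{proof}
Set $\sigma=\mu(\{v>l\}\cap2B)$ and $H=L(1+\sqrt\Lambda/h)$, with $L\ge1$ to be chosen. For $i\ge0$ put
\[
U_i=B(x_0,(2-2^{-i})r),\qquad l_i=l+2^{-i}h,\qquad X_i=\sE_{U_i}((v-l_i)_+).
\]
Let $\eta$ be the cutoff of Lemma \ref{l:cut2} between $U_i$ and $U_{i+1}$, with $N=\lceil2^iH\rceil$. The function
\[
w=1\wedge\big(2^{i+1}h^{-1}(v-l_{i+1})_+\big)
\]
equals $1$ on $\{v>l_i\}$ and $0$ on $\{v\le l\}$. It also satisfies $\sE_{U_{i+1}}(w)\le4^{i+1}h^{-2}X_{i+1}$. Lemmas \ref{l:log} and \ref{l:cut2} give
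\[
X_i\le12\int_{U_{i+1}\times M}w(x)^2(\delta\eta)^2dJ+2\lambda\sigma
\le\frac{C_1\Lambda}{h^2H^2}X_{i+1}+C_1\Lambda4^{i\beta}H^\beta r^{-a}\sigma .
\]
Since $hH\ge L\sqrt\Lambda$, a structural choice of $L$ makes the coefficient of $X_{i+1}$ at most $4^{-\beta}/2$. The numbers $X_i$ are bounded by $\sE(v)<\infty$. Iterating, we obtain $X_0\lesssim\Lambda H^\beta r^{-a}\sigma$.
\end{proof}

From now on $K=4K_0K_1$.

\begin{prop}\label{p:growth}
Let $B=B(x_0,r)$ with $Kr<R_0$, let $\lambda\le2\Lambda r^{-a}$, and let $u\in\sS(KB,\lambda)$. If $\mu(\{u\ge t\}\cap B)\ge\sigma\mu(B)$ for some $t>0$ and $\sigma\in(0,1]$, then
\[
\essinf_Bu\ge t\exp\Big(-\frac{C\sqrt\Lambda}{s\sqrt\sigma}\Big).
\]
\end{prop}

\begin{proof}
After adding a small constant, we may assume that $\inf u>0$. Put $v=-\log u$. Choose $C_2$ with $V(x,4K_0\rho)\le C_2V(x,\rho)$ for all $x$ and $\rho$, and set
\[
m_i=2^{-i-1}m_*/C_2,\qquad r_i=(4K_0)^{-i}r,\qquad\Theta_i=\big(2^{(i+1)a/\alpha}-1\big)^{-1}.
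\]
We shall construct levels $l_0<l_1<\cdots$ such that
\begin{equation}\label{e:induct}
\mu(\{v>l_i\}\cap B(x,r_i))\le m_iV(x,r_i)\qquad\text{for all }x\in B.
\end{equation}

\emph{The first level.} Lemma \ref{l:log} with $l<\inf v$, and the last assertion of Lemma \ref{l:cut2}, give $\sE_{2K_0K_1B}(v)\lesssim\Lambda r^{-a}\mu(B)$. By \eqref{e:PI} and \EC,
\[
\int_{2B}(v-v_{2B})^2d\mu\lesssim s^{-1}\Lambda\mu(B).
\]
Since $v\le-\log t$ on a subset of $B$ of measure $\sigma\mu(B)$, it follows that $v_{2B}\le-\log t+C\sqrt{\Lambda/(s\sigma)}$. By Chebyshev's inequality and \eqref{VD}, \eqref{e:induct} holds for $i=0$ with
\[
l_0=-\log t+C'\sqrt{\Lambda/(s\sigma)}.
\]

\emph{The inductive step.} Assume \eqref{e:induct} for some $i$. Let $h_i=\tau_i\sqrt\Lambda$, with $\tau_i>0$ to be chosen, and put
\[
l_{i+1}=l_i+2h_i,\qquad f=(v-l_i-h_i)_+,\qquad B'=B(x,r_{i+1}).
\]
Then $\mu(\{f\ne0\}\cap2B')\le2^{-i-1}m_*\mu(B')$. We apply Lemma \ref{l:FK}, then \EC, and then Lemma \ref{l:level} to the ball $2K_0B'$, whose double is $B(x,r_i)$. This gives
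\begin{align*}
\mu(\{v>l_{i+1}\}\cap B')&\le h_i^{-2}\int_{B'}f^2d\mu\lesssim h_i^{-2}\Theta_i\,r_{i+1}^a\,\sE_{2K_0B'}(f)\\
&\lesssim\Theta_i\tau_i^{-2}(1+\tau_i^{-1})^\beta\,m_i\,\mu(B').
\end{align*}
Take $\tau_i=L\big(\Theta_i^{1/2}+\Theta_i^{1/(2+\beta)}\big)$ with $L\ge1$. Considering the cases $\tau_i\ge1$ and $\tau_i<1$ separately, we see that
\[
\Theta_i\tau_i^{-2}(1+\tau_i^{-1})^\beta\le2^\beta L^{-2}.
\]
So \eqref{e:induct} holds for $i+1$ if $L$ is a large structural constant.

\emph{Conclusion.} Comparing the sum with an integral, we get
\[
\sum_{i\ge0}\tau_i\le\frac{L\alpha}{a}\int_0^\infty\Big[(2^\xi-1)^{-1/2}+(2^\xi-1)^{-1/(2+\beta)}\Big]d\xi\lesssim\frac1s .
\]
Hence $l_\infty=\lim l_i\le l_0+C\sqrt\Lambda/s$. By \eqref{e:induct}, no point of $B$ is a density point of $\{v>l_\infty\}$. The Lebesgue differentiation theorem \cite[Theorem 1.8]{He01} gives $v\le l_\infty$ a.e.\ in $B$.
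\end{proof}

\section{Regularity estimates for $(\sE,\sF)$}\label{s:reg}

\subsection{The weak Harnack inequality}

We pass from the median to the mean by using the symmetry of the resolvent.

\begin{prop}\label{p:L1}
Let $B=B(x_0,r)$ with $Kr<R_0$, and let $\lambda=\Lambda r^{-a}$. Every $u\in\sS(KB,\lambda)$ satisfies
\[
\fint_Bu\,d\mu\le e^{C\sqrt\Lambda/s}\essinf_Bu .
\]
\end{prop}

\begin{proof}
Put $D=KB$ and $\sE^*(f,g)=\sE(f,g)+2\lambda\int fg\,d\mu$. For $g\in L^2(D)$, define $Gg\in\sF_D$ by
\[
\sE^*(Gg,\phi)=\lambda\int g\phi\,d\mu\qquad\text{for all }\phi\in\sF_D.
\]
Thus $G$ is $\lambda$ times the $2\lambda$-resolvent of $(\sE,\sF_D)$. It is symmetric and sub-Markovian; see \cite[Section 4.4]{FOT}.

Let $t$ be a median of $u$ in $B$. Then $S=\{u\le t\}\cap B$ and $\{u\ge t\}\cap B$ both have measure at least $\mu(B)/2$. The function $\psi=G\1_S$ belongs to $\sS(D,2\lambda)$, and $0\le\psi\le1$. Lemma \ref{l:cut2} provides a cutoff $\eta$ for $B\Subset2B$ with $\sE^*(\eta,\eta)\lesssim\lambda\mu(B)$. By the Cauchy--Schwarz inequality,
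\[
\lambda^2\mu(S)^2=\sE^*(\psi,\eta)^2\lesssim\lambda^2\mu(B)\int_S\psi\,d\mu .
\]
Therefore $\psi\ge c$ on a subset of $B$ of measure $c\mu(B)$. Proposition \ref{p:growth} gives $\psi\ge e^{-C\sqrt\Lambda/s}$ a.e.\ in $B$.

Next let $w=G(u\1_B)$. For $0\le\phi\in\sF_D$ we have
\[
\sE^*(w,\phi)\le\lambda\int u\phi\,d\mu\le\sE^*(u,\phi).
\]
Taking $\phi=(w-u)_+\in\sF_D$, we find $w\le u$. Consequently
\[
t\mu(B)\ge\int_Sw\,d\mu=\int_Bu\psi\,d\mu\ge e^{-C\sqrt\Lambda/s}\int_Bu\,d\mu .
\]
Finally, $t\le e^{C\sqrt\Lambda/s}\essinf_Bu$ by Proposition \ref{p:growth}.
\end{proof}

\subsection{H\"older regularity}

The oscillation argument is standard; compare \cite{Cho,DK20}. We include it to record the constants.

\begin{prop}\label{p:osc}
Suppose that \TJ\ holds, and that Theorem \ref{t:main}{\rm(i)} holds with some constant $A\ge1$. Then \eqref{e:EHR} holds with $\gamma=cs^2/A$.
\end{prop}

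\begin{proof}
Put $L=2K$, $\rho_i=L^{-i}R$, $q=L^{-\gamma}$ and $H=2\|u\|_\infty$. Let $W_0=M$ and $W_i=B(x_0,\rho_i)$ for $i\ge1$. We construct nested intervals $[p_i,p_i']$ of length $Hq^i$ that contain the values of $u$ a.e.\ on $W_i$. We start with $[-H/2,H/2]$.

Suppose that the intervals have been found up to index $i$. One of the functions $u-p_i$ and $p_i'-u$, call it $w$, has mean at least $Hq^i/2$ on $W_{i+1}$. It is non-negative on $W_i$, and $w_-\le H(q^{i-k}-q^i)$ on $W_{i-k}$ for $1\le k\le i$. If $\gamma\le a/2$, then \TJ\ gives
\[
\frac{\rho_{i+1}^a}{\Lambda}\,\sT\big(w_-,B(x_0,\rho_i/2),B(x_0,\rho_i)^c\big)\le2^aHq^i\sum_{k\ge1}(L^{\gamma k}-1)L^{-ka}\le\frac{C\gamma}{s^2}Hq^i .
\]
By \eqref{e:WEHI},
\[
\essinf_{W_{i+1}}w\ge\Big(\frac1{2A}-\frac{C\gamma}{s^2}\Big)Hq^i\ge(1-q)Hq^i,
\]
provided that $\gamma=cs^2/A$ with $c$ small. This produces the next interval. Hence $\essosc_{B_r}u\le HL^\gamma(r/R)^\gamma$, and $L^\gamma\le2$ when $c$ is small.
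\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Choose $\zeta\in\sF\cap C_c(B_R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{3Kr/2}$. Then $0\le\zeta u\in\sF\cap L^\infty$. For $0\le\phi\in\sF\cap C_c(B_{Kr})$,
\[
\sE(\zeta u,\phi)=\sE(u,\phi)+2\int\phi(x)\big((1-\zeta)u\big)(y)\,dJ\ge-F\int\phi\,d\mu,
\]
where $F=\|f_-\|_{L^\infty(B_R)}+2\sT(u_-,B_{Kr},B_R^c)$. We may assume that $F<\infty$. By density, $\zeta u+F/\lambda\in\sS(B_{Kr},\lambda)$ with $\lambda=\Lambda r^{-a}$. Proposition \ref{p:L1} now gives \eqref{e:WEHI}.

(ii) Since $s^2\ge e^{-2/s}$, inequality \eqref{e:EHR} follows from (i) and Proposition \ref{p:osc} after enlarging $C$. Applying it to balls inside $B_R$ gives continuity. The pointwise bound follows by applying it in $B(x,3R/4)$.
\end{proof}

\section{Proof of Theorem \ref{t:every}}\label{s:every}

We build two interlaced chains of balls approaching a point $o$. To escape from the centre of one of these balls, the process has to cross about $1/s$ scales one at a time. Meanwhile, at a comparable rate, it is sent to the centre of the next larger ball of the same chain. So it stays in its chain for an exponentially long time.

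In this section, constants depend only on the space, $\beta$ and $R_0$. We take $s$ small, with $a\le\frac12\wedge\frac{\alpha_0}4$, and put
\[
\theta=e^{-1/a},\qquad k=\frac{\alpha+1}{2\alpha_0}.
\]
Fix $o\in M$ and let $t_0=R_0/(4K_0)$, where $K_0$ is specified below. By \eqref{RVD}, there are points $z_j$, $j\ge0$, with $c\theta^{kj}t_0\le d(o,z_j)<\theta^{kj}t_0$. Define
\[
r_j=\tfrac12d(o,z_j),\qquad D_j=B(z_j,r_j),\qquad E_j=B(z_j,\theta r_j),\qquad\rho_j(x)=d(x,z_j)+\theta r_j .
\]
For small $s$ we have $r_{j+1}\le r_j/4$, so the balls $D_j$ are disjoint. Since $\theta^{-a}=e$, conditions \eqref{VD} and \eqref{RVD} give
\begin{equation}\label{e:ratio}
r_{j+2}^a\asymp r_j^a,\qquad\frac{\mu(D_{j+2})}{\mu(E_j)}\lesssim\theta^{2k\alpha_0-\alpha}=\theta .
\end{equation}
Let $N\ge2$ be an integer, to be chosen later, and let $\rho=\min_{0\le j\le N}\rho_j$. This function is positive and $1$-Lipschitz. No constant below depends on $N$.

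For $x\in M$, $t<\overline R$ and $0<\eps\le1$ we have
\begin{equation}\label{e:thin}
\mu(\{\rho\le\eps t\}\cap B(x,t))\lesssim\eps^{\alpha_0/2}V(x,t).
\end{equation}
Indeed, each point of this set lies within $\eps t$ of some $z_j\in B(x,2t)$. At most one of these $z_j$ has $d(o,z_j)>8t$, and at most $C\log(2/\eps)$ of them have $\eps t<d(o,z_j)\le8t$. The remaining ones lie within $\eps t$ of $o$. So the set is covered by $C\log(2/\eps)$ balls of radius $2\eps t$ that meet $B(x,t)$. Each of these has measure at most $C\eps^{\alpha_0}V(x,t)$.

By \eqref{e:thin}, we can fix $\eps_0\in(0,1)$ such that
\[
G(x,t)=\{y\in B(x,t):\rho(y)\ge\eps_0t\}
\]
has measure at least $V(x,t)/2$ for all $t<\overline R$. Put $L=4/\eps_0$ and $K_0=16/\eps_0$. Define
\begin{gather*}
\sN=\{(x,y):d(x,y)\le L(\rho(x)\wedge\rho(y))\},\\
h(x,y)=\1_\sN(x,y)\Big(j_s(x,y)+\frac{\rho(x)^{-a}}{V(x,\rho(x))}\Big),\qquad J_0(x,y)=h(x,y)+h(y,x).
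\end{gather*}
On $\sN$ we have $\rho(x)\asymp\rho(y)$. Hence, by \eqref{e:modeltail} and \eqref{VD},
\begin{equation}\label{e:J0}
\int_{B(x,r)^c}J_0(x,y)\,\mu(dy)\lesssim r^{-a},\qquad\int_Md(x,y)J_0(x,y)\,\mu(dy)\lesssim\rho(x)^{1-a}.
\end{equation}
Let $\sE^0$ be the form with kernel $J_0$. The long jumps missing from $J_0$ are recovered by a Hardy inequality. We prove it by a chaining argument of a familiar kind; compare \cite{DV14}.

\begin{lemma}\label{l:EC1}
If $B=B(x_0,r)$ and $r<R_0/K_0$, then $\sD_B(f)\lesssim\sE^0_{9B}(f)$ for all $f\in L^2(9B)$.
\end{lemma}

\begin{proof}
The pairs in $\sN$ are controlled directly. Suppose that some pair $(x,y)\in B\times B$ is not in $\sN$. Then $\rho<4r$ on $B$, and every such pair satisfies $d(x,y)\ge\frac12(\rho(x)\vee\rho(y))$. By \eqref{e:modeltail}, it suffices to find a constant $b$ with
\begin{equation}\label{e:Hardy1}
\int_B(f-b)^2\rho^{-a}d\mu\lesssim\sE^0_{9B}(f).
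\end{equation}
Let $b$ be the mean of $f$ on $G(x_0,8r)$, and put
\[
e(y)=\frac1{V(y,\rho(y))}\int_{9B}(f(y)-f(z))^2\1_\sN(y,z)\,\mu(dz).
\]
Then $\int_{9B}e\rho^{-a}d\mu\le\sE^0_{9B}(f)$.

For $x\in B$ let $\tau_i=2^i\rho(x)$, and let $I=I(x)$ be the first index with $\tau_I\ge4r$. Put $G_i=G(x,\tau_i)$ for $i\le I$ and $G_{I+1}=G(x_0,8r)$. Let $b_i(x)$ be the mean of $f$ on $G_i$, with $b_i(x)=b$ for $i>I$. All these sets lie in $9B$. By the choice of $L$, the sets $\{x\}\times G_0$ and $G_i\times G_{i+1}$, $i\le I$, lie in $\sN$. Also $\eps_0\tau_i\le\rho\le2\tau_i$ on $G_i$ for $i\le I$. Therefore
\[
(f(x)-b_0(x))^2\lesssim e(x),\qquad(b_i(x)-b_{i+1}(x))^2\lesssim\int_{G_i}\frac{e(y)}{V(y,\rho(y))}\,\mu(dy)\quad(i\le I).
\]
Fix $y$ and $i$, and put $t=\rho(y)/\eps_0$. If $i\le I(x)$ and $y\in G_i$, then $t<R_0$, $x\in B(y,t)$ and $2^{-i-1}\rho(y)\le\rho(x)\le2^{-i}t$. By \eqref{e:thin}, the set of such $x$ has measure at most $C2^{-i\alpha_0/2}V(y,\rho(y))$. Fubini's theorem gives
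\[
\int_B(b_i-b_{i+1})^2\rho^{-a}d\mu\lesssim2^{-i(\alpha_0/2-a)}\,\sE^0_{9B}(f).
\]
Since $a\le\alpha_0/4$, Minkowski's inequality yields \eqref{e:Hardy1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:every}]
Define
\[
J_1(x,y)=\sum_{j=2}^N\frac{r_j^{-a}}{\mu(E_{j-2})}\big(\1_{D_j}(x)\1_{E_{j-2}}(y)+\1_{E_{j-2}}(x)\1_{D_j}(y)\big),\qquad J=C_0J_0+C_1J_1 .
\]
By Lemma \ref{l:EC1}, we can fix $C_0$ so that \EC\ holds. By \eqref{e:ratio}, for $x\in D_j$ the kernel $J_1(x,\cdot)$ has mass at most $Cr_j^{-a}$, and its jumps have length $\ell$ with $\ell^a\lesssim r_j^a$. Together with \eqref{e:J0}, this gives \TJ\ with $\Lambda\lesssim C_0+C_1$.

Let $\eps=C_2\theta$, $N=\lfloor1/(8\eps)\rfloor$ and $W_j=\eps j+\rho_j/r_j$. Define the Lipschitz functions
\[
W^+=1\wedge\min_{j\le N\text{ even}}W_j,\qquad W^-=1\wedge\min_{j\le N\text{ odd}}W_j .
\]
Note that $W_j<1$ only in $D_j$, and that $W_j\le\eps j+2\theta\le1/4$ on $E_j$ for small $s$.

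Let $R=r_1$, and let $W$ be either $W^+$ or $W^-$. Suppose that $x\in B(o,R)$ and $W(x)<1$. Then $x\in D_j$ for some $j\ge2$ of the corresponding parity, $W(x)=W_j(x)$, and $W\le W_j$ everywhere. By \eqref{e:J0} and the inequalities $\rho\le\rho_j$ and $\rho_j\ge\theta r_j$,
\[
\int(W(y)-W(x))J_0(x,y)\,\mu(dy)\lesssim r_j^{-1}\rho_j(x)^{1-a}\lesssim r_j^{-1-a}\rho_j(x).
\]
By \eqref{e:ratio}, the jumps from $x$ to $D_{j+2}$ have total rate at most $C\theta r_j^{-a}$. So, if $C_2$ is large,
\[
\int(W(y)-W(x))J_1(x,y)\,\mu(dy)\le r_j^{-a}\big(\eps(j-2)+2\theta-W_j(x)+C\theta\big)\le-r_j^{-1-a}\rho_j(x).
\]
We fix $C_1$ large enough that $\int(W(y)-W(x))J(x,y)\,\mu(dy)\le0$ at all such $x$. These integrals converge absolutely and are bounded, because $a<1$. It follows that $\sE(W,\phi)\ge0$ for every bounded $0\le\phi\in\sF$ that vanishes off $B(o,R)\cap\{W<1\}$.

Let $u$ minimize $\sE$ among the $f\in\sF$ with $0\le f\le1$ and $f=1-W^+$ a.e.\ off $B(o,R)$. A minimizer exists by weak compactness. By truncation, it is also a minimizer without the constraint $0\le f\le1$. So $\sE(u,\phi)=0$ for every $\phi\in\sF$ vanishing off $B(o,R)$, and $u$ is harmonic in $B(o,R)$.

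Since $1-W^+\le W^-$, the functions $\phi_+=(1-W^+-u)_+$ and $\phi_-=(u-W^-)_+$ vanish off $B(o,R)\cap\{W^\pm<1\}$, respectively. Hence
\[
\sE(\phi_+)\le\sE(1-W^+-u,\phi_+)\le0,\qquad\sE(\phi_-)\le\sE(u-W^-,\phi_-)\le0 .
\]
By \EC, both functions are constant on $B(o,2t_0)$. They vanish on $D_0$, so $\phi_\pm=0$.

Thus, for $j\le N$, we have $u\ge3/4$ on $E_j$ when $j$ is even and $u\le1/4$ on $E_j$ when $j$ is odd. The ball $B(o,3r_{N-1})$ contains both $E_{N-1}$ and $E_N$. Since $N\asymp e^{1/(\beta s)}$, for small $s$ we have
\[
3r_{N-1}/R\le C\theta^{k(N-2)}\le\exp\big(-e^{1/(2\beta s)}\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:euclid}}\label{s:euclid}

Now $M=\R^n$ with $n\ge3$, $a=2s$, and constants depend only on $n$. We write $x=(x_1,x')$ and $x^*=(-x_1,x')$. Fix $m\ge4n$, which will be of order $\sqrt\Lambda$, and put
\[
\theta_0=e^{-1/s},\qquad\gamma=\theta_0^m,\qquad\rho(x)=\big(\theta_0^2x_1^2+|x'|^2\big)^{1/2}.
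\]
The function $\rho$ is $1$-Lipschitz, and
\begin{equation}\label{e:rho}
|x|^{-a}\le\rho(x)^{-a}\le e^2|x|^{-a}.
\end{equation}
On $(0,1)$ let $\nu(dt)=(1-s)(s\,t^{-1-2s}+t^{1-4s})\,dt$. Then
\begin{equation}\label{e:nu}
\int t^2\,\nu(dt)=\frac s2+\frac14,\qquad\nu([t,1))\le3(1-s)t^{-2s}.
\end{equation}
For the second bound, use $\tau^{1-4s}\le t^{-2s}\tau^{1-2s}$ for $\tau\ge t$ when $s\le3/4$, and integrate over $(t,\infty)$ when $s>3/4$.

The jump measure has two parts. The first makes only jumps of length $O(\rho/m)$. It has the density
\[
J_0(x,y)=m^2\int\big(k_{t/m}(x,y)+k_{t/m}(y,x)\big)\nu(dt),\qquad k_\tau(x,y)=\frac{\1_{\{|x-y|<\tau\rho(x)\}}}{\rho(x)^a(\tau\rho(x))^n}.
\]
The second makes jumps along the flow $\Phi_tx=(e^tx_1,e^{(1-\kappa)t}x')$, where $\kappa=1/(2m)$. This flow moves outwards and turns slowly towards the $x_1$-axis. With $\sC=\{|x'|<3|x_1|\}$, define the symmetric measure $J_1$ by
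\[
\int F\,dJ_1=m^2\int\!\!\int_\sC\big(F(x,\Phi_tx)+F(\Phi_tx,x)\big)|x_1|^{-a}dx\,\nu(dt).
\]
Put $q=n-(n-1)\kappa-a$. Since $n\ge3$, we have $q\ge3/4$. A change of variables shows that, for $x\in\sC$,
\begin{equation}\label{e:J1}
\int g(y)\,J_1(x,dy)=m^2|x_1|^{-a}\int\big(g(\Phi_tx)+e^{-qt}\1_\sC(\Phi_{-t}x)\,g(\Phi_{-t}x)\big)\nu(dt),
\end{equation}
and that $J_1(x,\cdot)=0$ for $x\notin\sC$. We set $J_0(0,\cdot)=0$.

For fixed $t$, the integrand of $J_0(x,\cdot)$ has mass at most $Cm^2\rho(x)^{-a}$ and is supported in $B(x,2t\rho(x)/m)$. That of $J_1(x,\cdot)$ has mass at most $2m^2|x_1|^{-a}$ and is supported in $B(x,8t|x_1|)$. By \eqref{e:nu},
\begin{equation}\label{e:TJ2}
(J_0+J_1)(x,B(x,r)^c)\lesssim m^2(1-s)r^{-a}\qquad\text{for all }r>0.
\end{equation}
Let $\sE^0$ denote the form with kernel $J_0$.

\begin{lemma}\label{l:EC2}
For every ball $B=B(x_0,r)$ and every $f\in L^2(30B)$, we have $\sD_B(f)\lesssim\sE^0_{30B}(f)$.
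\end{lemma}

\begin{proof}
By truncation, we may assume that $f$ is bounded. For $z\ne0$ put $U_z=B(z,\rho(z)/2)$.

\emph{Step 1: balls inside $U_z$.} For a ball $U$ let
\[
Q_\tau=\tau^{-n-2}\int_{U\times U}(\delta f)^2\1_{\{|x-y|<\tau\}}\,dx\,dy .
\]
Dividing the segment $[x,y]$ into $N$ equal parts, as in \cite{BBM01}, gives $Q_{N\tau}\le Q_\tau$. Hence $Q_{\tau'}\lesssim Q_\tau$ whenever $\tau'\ge\tau$.

Let $U\subset U_z$ and $\ell=\rho(z)$. Then $\ell/2\le\rho\le3\ell/2$ on $U$, and so
\[
\sE^0_U(f)\gtrsim\ell^{2-a}\int t^2Q_{t\ell/(2m)}\,\nu(dt)\gtrsim\ell^{2-a}\int t^2Q_{2t\ell}\,\nu(dt).
\]
By \eqref{e:nu}, the right side is at least $c\ell^{2-a}Q_{2\ell}$. Keeping only the first term of $\nu$, we see that it is also at least
\[
c\,s(1-s)\int_0^{2\ell}\tau^{1-a}Q_\tau\,d\tau=c\,s(1-s)\int_{U\times U}(\delta f)^2\int_{|x-y|}^{2\ell}\frac{d\tau}{\tau^{n+a+1}}\,dx\,dy\gtrsim\sD_U(f).
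\]
Thus
\begin{equation}\label{e:local}
\sD_U(f)+\ell^{-n-a}\int_{U\times U}(\delta f)^2dx\,dy\lesssim\sE^0_U(f).
\end{equation}
This proves the lemma when $r\le\rho(x_0)/2$.

\emph{Step 2: short jumps.} From now on $r>\rho(x_0)/2$. Consider the cylinder
\[
Z=\{x:|x_1-(x_0)_1|<8r,\ |x'|<8r\}.
\]
We have $2B\subset Z$, $\rho<3r$ on $B$, $\rho<20r$ on $Z$, and $U_z\subset30B$ for $z\in Z$. For each $x$, the set $\{z:x\in U_z\}$ has bounded measure with respect to $\rho(z)^{-n}dz$. Therefore
\begin{equation}\label{e:sum}
\int_Z\sE^0_{U_z}(f)\,\rho(z)^{-n}dz\lesssim\sE^0_{30B}(f).
\end{equation}
If $x\in B$ and $|x-y|<\rho(x)/4$, then $x,y\in U_z$ for every $z\in B(x,\rho(x)/8)\subset Z$. So \eqref{e:local} and \eqref{e:sum} give
\begin{equation}\label{e:short}
\int_B\int_{B(x,\rho(x)/4)}(\delta f)^2\big(j_s(x,y)+\rho(x)^{-n-a}\big)\,dy\,dx\lesssim\sE^0_{30B}(f).
\end{equation}
The remaining pairs in $B\times B$ satisfy $|x-y|\ge\frac15(\rho(x)\vee\rho(y))$. By \eqref{e:modeltail}, it is enough to find a constant $b$ with
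\[
\int_B(f-b)^2\rho^{-a}dx\lesssim\sE^0_{30B}(f).
\]

\emph{Step 3: long jumps.} Let $\vartheta$ be a smooth probability density supported in the unit ball, and put $F(x)=\int f(x+\rho(x)h/4)\,\vartheta(h)\,dh$. This function is bounded on $Z$ and smooth away from the origin. It satisfies
\[
\rho(x)^2|\nabla F(x)|^2\lesssim\fint_{U_x}(f-f_{U_x})^2dy.
\]
By \eqref{e:short}, \eqref{e:local} and \eqref{e:sum},
\begin{equation}\label{e:F}
\int_B(f-F)^2\rho^{-a}dx+\int_Z\rho^{2-a}|\nabla F|^2dx\lesssim\sE^0_{30B}(f).
\end{equation}

Let $b$ be the mean of $F$ on the shell $Z\cap\{|x'|>4r\}$, which is connected because $n\ge3$. The Poincar\'e inequality on the shell bounds the integral of $(F-b)^2$ over the shell by $C\int_Z|x'|^2|\nabla F|^2dx$. On each slice $\{x_1={\rm const}\}$ we then use Hardy's inequality $\int G^2dx'\lesssim\int|x'|^2|\nabla G|^2dx'$. We apply it to $F-b$ multiplied by a radial cutoff between $|x'|=4r$ and $|x'|=8r$. This gives
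\begin{equation}\label{e:cyl}
r^{-a}\int_Z(F-b)^2dx\lesssim r^{-a}\int_Z|x'|^2|\nabla F|^2dx\lesssim\int_Z\rho^{2-a}|\nabla F|^2dx .
\end{equation}

The vector field $X=(\theta_0x_1,x')$ has $|X|=\rho$. Therefore
\[
{\rm div}(\rho^{-a}X)\ge(\theta_0+n-1-2s)\rho^{-a}\ge e^{-2}\rho^{-a}.
\]
Integration by parts gives $\int G^2\rho^{-a}dx\lesssim\int\rho^{2-a}|\nabla G|^2dx$ for every bounded, compactly supported $G$ that is locally Lipschitz away from $0$. There is no boundary term at $0$, since $a<n$. Take $G=\zeta(F-b)$, where $\zeta$ is a cutoff for $B\Subset2B$ with $|\nabla\zeta|\lesssim1/r$. Using $\rho\lesssim r$ on $Z$ and \eqref{e:cyl}, we obtain
\[
\int_B(F-b)^2\rho^{-a}dx\lesssim\int_Z\rho^{2-a}|\nabla F|^2dx.
\]
Together with \eqref{e:F}, this completes the proof.
\end{proof}

On the half-space $H=\{x_1>0\}$ put $\theta=|x'|/x_1$, and let $\Omega=\{x\in H:\theta<1\}$. Define
\[
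g=g_1-g_2,\qquad g_1=x_1^\gamma,\qquad g_2=x_1^\gamma\theta^m .
\]
Write $\sA_ig(x)=\int(g(y)-g(x))J_i(x,dy)$, where the integral in $y$ is taken first for fixed $t$, and the result is then integrated against $\nu(dt)$. All jumps from $\Omega$ land in $H\cap\sC$.

\begin{lemma}\label{l:barrier}
In $\Omega$ we have
\[
|\sA_0g|\lesssim m^2x_1^{\gamma-a}(\gamma+\theta^m)\lesssim\sA_1g .
\]
For both operators, the integrand with respect to $\nu(dt)$ is at most $Cm^2t^2x_1^{\gamma-a}$ in absolute value.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, so that $\Phi_{-t}x\in\sC$ for $0<t<1$. If $G\circ\Phi_t=e^{pt}G$, then \eqref{e:J1} gives
\[
\sA_1G(x)=m^2x_1^{-a}G(x)\int(e^{pt}-1)\big(1-e^{-(p+q)t}\big)\nu(dt).
\]
For $g_1$ we have $p=\gamma$, and the integrand is comparable to $\gamma t^2$. For $g_2$ we have $p=\gamma-\frac12\in[-\frac12,-\frac14]$ and $p+q\ge\frac14$, so the integrand is comparable to $-t^2$. By \eqref{e:nu}, this proves the assertions about $\sA_1$.

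Let $\tau=t/m$. The kernel $k_\tau(x,\cdot)$ is even about $x$. Since $\rho$ is $1$-Lipschitz,
\[
\int|k_\tau(y,x)-k_\tau(x,y)|\,dy\lesssim\tau\rho(x)^{-a}.
\]
Taylor's formula therefore gives
\[
\Big|\int(g(y)-g(x))\big(k_\tau(x,y)+k_\tau(y,x)\big)dy\Big|\lesssim\tau^2\rho(x)^{-a}\sup_{B(x,2\rho(x)/m)}\big(\rho(x)|\nabla g|+\rho(x)^2|D^2g|\big).
\]
Put $\theta_*=\theta(x)\vee\theta_0$, so that $\rho(x)\le\sqrt2\,\theta_*x_1$. For $y\in B(x,2\rho(x)/m)$ we have $|y_1-x_1|\le3x_1/m$ and $|y'|\le(1+3/m)\theta_*x_1$. Hence, for $i=1,2$,
\[
|D^ig_1(y)|\lesssim\gamma x_1^{\gamma-i},\qquad|D^ig_2(y)|\lesssim m^i\theta_*^{m-i}x_1^{\gamma-i}.
\]
Since $\theta_*^m\le\gamma+\theta^m$, the assertions about $\sA_0$ follow from \eqref{e:rho} and \eqref{e:nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:euclid}]
Let $J=C_0J_0+C_1J_1$. By Lemma \ref{l:EC2}, we can fix $C_0$ so that EC$(s,30)$ holds. By Lemma \ref{l:barrier}, we can then fix $C_1$ so that
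\[
\sA g:=C_0\sA_0g+C_1\sA_1g\ge0\quad\text{in }\Omega.
\]
By \eqref{e:TJ2}, condition TJ$(s,C_2m^2)$ holds. Given $\Lambda\ge\Lambda_0:=16n^2C_2$, we take $m=\sqrt{\Lambda/C_2}$. Then $\gamma=\exp(-c\sqrt\Lambda/s)$ with $c=C_2^{-1/2}$. By \cite[Theorem 1.9]{Cho}, applied with $s_0=s$, we have $\sF=W^{s,2}(\R^n)$.

Let $\chi$ be a smooth radial cutoff for $B(0,3)\Subset B(0,4)$. Let $b$ be the function that equals $\chi g_+$ on $H$ and is odd in $x_1$. It is bounded and belongs to $W^{1,2}(\R^n)\subset\sF$. Let $u$ minimize $\sE$ among the functions in $\sF$ that equal $b$ a.e.\ off $B(0,1)$. By EC$(s,30)$, the minimizer exists and is unique. It is bounded by truncation, and it is harmonic in $B(0,1)$. It is odd because $J$ is invariant under $x\mapsto x^*$.

We claim that $u\ge0$ on $H$. For odd $f$,
\[
\sE^0(f)=2\int_{H\times H}\Big[(\delta f)^2\big(J_0(x,y)-J_0(x,y^*)\big)+2\big(f(x)^2+f(y)^2\big)J_0(x,y^*)\Big]dx\,dy .
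\]
Here $J_0(x,y)\ge J_0(x,y^*)$, since $|x-y|\le|x-y^*|$ and $\rho(y^*)=\rho(y)$. The measure $J_1$ has no jumps between the two half-spaces. So the function $|u|\,{\rm sgn}\,x_1$ has no more energy than $u$. It belongs to $\sF$ by EC$(s,30)$, and uniqueness proves the claim.

Put $\phi=(|b|-|u|)_+\1_H$. This function belongs to $\sF$, because it equals $(b_+-|u|)_+$. It is bounded and vanishes off $\Omega\cap B(0,1)$. All jumps from this set land in
\[
\Omega'=H\cap\sC\cap B(0,3),
\]
and $\phi=(g-u)_+$ on $\Omega'$. Multiplying $g$ by $\chi$ and by a Lipschitz cutoff in $\theta$, we obtain a bounded $\widetilde g\in W^{1,2}(\R^n)$ that equals $g$ on $\Omega'$. We have
\[
\sE(\widetilde g,\phi)=-2\int\phi\,\sA g\,dx\le0 .
\]
To justify the identity, first restrict $\nu$ to $(t_0,1)$. The total jump rate is then $O(|x|^{-a})$, which is locally integrable, so Fubini's theorem applies. Then let $t_0\to0$, using the last assertion of Lemma \ref{l:barrier} and dominated convergence.

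Since $\sE(u,\phi)=0$, we get $\sE(\phi)\le\sE(\widetilde g-u,\phi)\le0$. Hence $\phi=0$, that is,
\[
u\ge x_1^\gamma(1-\theta^m)\qquad\text{a.e. in }\Omega\cap B(0,1).
\]
By Theorem \ref{t:main}, $u$ is continuous in $B(0,1)$. As $u$ is odd, $u(0)=0$, and the last inequality gives $u(te_1)\ge t^\gamma$ for $0<t<1$.
\end{proof}

\end{document}
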